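\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3cm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{0}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The multiscale limits of quantum mean-field states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the multiscale limits of bosonic and fermionic many-body states, for an arbitrary relation between the mean-field and semiclassical parameters. When the rescaled particle number is tight, each limit point is described by a unique probability law on an explicit set of one-particle configurations. Conversely, every law compatible with the statistics is attained. This yields the semiclassical measures, the weak limits and the intermediate-scale measures of all reduced density matrices, with no separation of scales. The free Bose gas in the critical dimension is treated as an example.
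\end{abstract}

\bigskip\noindent
{\it Keywords and phrases:} multiscale measures, reduced density matrices, de Finetti theorems, profile decompositions, Bose--Einstein condensation.\\
{\it 2020 Mathematics subject classification:} 81S30, 81Q20, 81V70, 60G09.

\section{Introduction}

\paragraph{Motivations:}
In a quantum gas of about $1/\eps$ particles, the weak$^*$ limits of the reduced density matrices only see the particles which remain in finitely many modes. They miss a thermal cloud, and they miss the whole of a Fermi gas. In order to locate the lost mass, Ammari, Breteaux and Nier \cite{ABN} coupled $\eps=\eps(h)$ to a semiclassical parameter $h$. They attached to the $p$-particle reduced density matrix $\gamma_h^{(p)}$ the two-microlocal triple of \cite{Fer},
\[
\big(\nu^{(p)},\,\nu_{(I)}^{(p)},\,\gamma_0^{(p)}\big).
\]
Here $\nu^{(p)}$ is the semiclassical measure and $\gamma_0^{(p)}$ is the weak$^*$ limit. The measure $\nu_{(I)}^{(p)}$ lives on a sphere bundle and carries the mass lying between the quantum and the macroscopic scales.

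The general result of \cite[Propositions 4.2, 4.4 and 4.5]{ABN} assumes an exponential moment for the particle number. It reduces the computation of $\nu^{(p)}$ and $\gamma_0^{(p)}$ to one-particle generating functions, and gives a sufficient condition for no mass to escape to infinity. It does not reach $\nu_{(I)}^{(p)}$. As pointed out in \cite[Section 3.2]{ABN}, the sphere of the $p$-particle phase space is not a product, which obstructs tensorization. In the examples of that paper, $\nu_{(I)}^{(p)}$ is shown to vanish by counting masses. Two questions remain: what is $\nu_{(I)}^{(p)}$ when it does not vanish, and which sequences of triples can occur?

Integral representations are known for the other two components, taken separately. For the bosonic $\gamma_0^{(p)}$ this is the weak quantum de Finetti theorem \cite{AmNi,LNR}, which goes back to \cite{Sto,HuMo}. For the measures $\nu^{(p)}$ of $N$ fermions with $h=N^{-1/d}$, it is \cite[Theorem 2.1]{FLS}; see also \cite{GiRo}. To our knowledge, $\nu_{(I)}^{(p)}$ has not been described.

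We answer both questions. The possible sequences of triples are exactly
\begin{equation}\label{eq:main}
\nu^{(p)}=\E\big[\nu^{\otimes p}\big],\qquad
\nu_{(I)}^{(p)}=\E\big[I_\theta^{(p)}\big],\qquad
\gamma_0^{(p)}=\E\big[\,|z^{\otimes p}\rangle\langle z^{\otimes p}|\,\big],
\end{equation}
where $\theta$ is a random \emph{configuration} and $I_\theta^{(p)}$ is given by the explicit formula \eqref{eq:I}. A configuration consists of a total mass, a condensate $z$, a macroscopic measure $\nu$, and an ordered family of intermediate scales. Countably many of these scales carry a \emph{profile} of positive mass. The others form a \emph{dust}, in which no two particles have the same scale. There is no restriction on $\theta$ for bosons. For fermions the only restrictions are $z=0$ and the Pauli bound on $\nu$.

The main result, Theorem~\ref{th:main}, is a bijection between the limits of states and the laws of such configurations. Its only assumption is the tightness of the particle number, which is necessary. No rate of convergence is claimed. As an application, we treat the free Bose gas in the critical dimensions excluded from \cite[Propositions 5.4 and 5.5]{ABN}. There the whole thermal cloud is dust.

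Several ideas in the proof are borrowed. Measuring each particle in order to reduce a quantum de Finetti theorem to a classical one is due to \cite{CFS}, and the use of empirical measures to \cite{DiFr}. The purity of the bosonic limit is obtained as in \cite{HuMo}. Decompositions into profiles at distinct scales come from \cite{Ger}. Our ordered intervals and dust are a marked version of Gnedin's paintbox \cite{Gne}, and are also close to the compactification of \cite{MuVa}.

\paragraph{Framework:}
Both geometries of \cite{ABN} are covered, in any dimension $d\geq1$:
\begin{description}
\item[(E)] $\Z=L^2(\rz^d)$, $\X=\rz^{2d}$, $B=\{0\}$ and $\iota=1/2$;
\item[(M)] $\Z=L^2(M,dv_g)$ for a closed Riemannian manifold $M$, $\X=T^*M$, $B=M$ is the zero section and $\iota=1$.
\end{description}
In each case $\pi:\X\to B$ is a Euclidean vector bundle over a compact base, with Liouville measure $dX$. The norm $|X|$ and the dilations $X\mapsto\lambda X$ are taken in the fibres, so that $0X=\pi(X)$. We set $[X]=X/|X|$. The same notation is used for $\X^p\to B^p$, whose unit sphere bundle is $\Sigma_p$, and $\Sigma=\Sigma_1$. For a measure $\mu$ we write $\mu(a)=\int a\,d\mu$, and $\lambda_*\mu$ is its image under $X\mapsto\lambda X$.

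We consider normal states $\varrho_h$ on the bosonic or fermionic Fock space $\Gamma_\pm(\Z)$. The parameter $h$ runs in a set $\mathcal E\subset(0,1]$ with $0\in\overline{\mathcal E}$, and $\eps=\eps(h)\in(0,1]$ tends to $0$ with $h$. The numbering quoted from \cite{ABN} is that of its first arXiv version.

\paragraph{Outline:}
Section~\ref{se:wick} associates a random point measure with a many-body state. Section~\ref{se:class} introduces configurations and obtains them as limits of point measures. The main theorem is stated and proved in Section~\ref{se:main}, and Section~\ref{se:ex} is devoted to examples. The Appendix contains the construction of a positive quantization.

\section{Wick observables and empirical measures}\label{se:wick}

\subsection{Reduced density matrices}

For $A\in\mathcal L(\Z^{\otimes p})$, the operator $A^{Wick}$ acts on the $N$-particle sector as $\eps^p\sum A^{(i_1,\dots,i_p)}$. The sum runs over $p$-tuples of distinct indices, which label the factors on which $A$ acts. The rescaled number operator is $\N=\Id_\Z^{Wick}=\eps N$. When $\Tr[\varrho\N^p]<\infty$, the non normalized reduced density matrix is defined by
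\[
\Tr[\gamma^{(p)}A]=\Tr[\varrho A^{Wick}].
\]
All our observables commute with $\N$, so that only the diagonal blocks $\varrho_N$ of $\varrho$ matter. We say that $\varrho$ is \emph{carried by} $\N\leq R$ if $\varrho_N=0$ for $\eps N>R$. On these sectors, counting indices gives
\begin{equation}\label{eq:prod}
\|A^{Wick}\|\leq R^p\|A\|,\qquad
A_1^{Wick}\cdots A_k^{Wick}=(A_1\otimes\dots\otimes A_k)^{Wick}+\mathcal O\Big(\eps\prod_i\|A_i\|\Big).
\end{equation}

\subsection{Empirical measures}

Let $T$ be a positive operator valued measure on a Polish space $\Omega$, with values in $\mathcal L(\Z)$. We normalize it by $T(\Omega)=2\,\Id$, because it will be the sum of two resolutions of the identity. Draw $(N,Y_1,\dots,Y_N)$ according to the probability $2^{-N}\Tr[\varrho_N\,T^{\otimes N}(dY)]$. The \emph{empirical measure} of $\varrho$ is
\[
\mu=2\eps\sum_{i=1}^N\delta_{Y_i}.
\]
Below, $u_-=\max(-u,0)$ for a real number or a self-adjoint operator $u$.

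\begin{lem}\label{le:emp}
Let $\varrho$ be carried by $\N\leq R$. For bounded Borel functions $F:\Omega^p\to\rz$ and $f:\Omega\to\rz$,
\begin{align}
\E\,\mu^{\otimes p}(F)&=\Tr\big[\gamma^{(p)}T^{\otimes p}(F)\big]+\mathcal O_{p,R}(\eps\|F\|_\infty),\label{eq:mom}\\
\E\,\mu(f)_-&\leq R\,\|T(f)_-\|+4\sqrt{R\eps}\,\|f\|_\infty.\label{eq:pos}
\end{align}
\end{lem}

\begin{proof}
In $\mu^{\otimes p}(F)$, the terms with distinct indices have total expectation $\Tr[\gamma^{(p)}T^{\otimes p}(F)]$. There are at most $p^2N^{p-1}$ other terms, which gives \eqref{eq:mom}.

Set $u=\mu(f)$, $u_i=u-2\eps f(Y_i)$, and $\Lambda(v)=\min(1,v_-/\eta)$ with $\eta>0$. Since $\Lambda$ is $\eta^{-1}$-Lipschitz,
\[
u_-\leq\eta-u\Lambda(u)\leq\eta+\frac{4R\eps\|f\|_\infty^2}{\eta}-\eps\sum_{i=1}^N2f(Y_i)\Lambda(u_i).
\]
The variable $u_1$ does not involve $Y_1$. Hence the sector $N$ contributes $\Tr[\varrho_N\,T(f)\otimes C]$ to the expectation of $2f(Y_1)\Lambda(u_1)$, for some $0\leq C\leq\Id$. This is at least $-\|T(f)_-\|\Tr\varrho_N$, and likewise for the other indices. Summing, and optimizing in $\eta$, proves \eqref{eq:pos}.
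\end{proof}

\subsection{Quasi-free states}

Let $z\in\Z$ and let $G\geq0$ be trace class. In the bosonic case, the coherent vector
\[
E(z)=e^{-\|z\|^2/2\eps}\sum_N(\eps^NN!)^{-1/2}z^{\otimes N}
\]
has reduced density matrices $|z^{\otimes p}\rangle\langle z^{\otimes p}|$. We put $\varrho_{z,G}=\E\,|E(z+\zeta)\rangle\langle E(z+\zeta)|$, where $\zeta$ is the centred circular Gaussian vector with covariance $G$. In the fermionic case we require $z=0$ and $G\leq\eps$. Then $\varrho_{0,G}$ is the state in which the eigenvectors of $G$ are occupied independently, the probabilities being the eigenvalues of $G/\eps$.

In both cases $\gamma^{(1)}=|z\rangle\langle z|+G$, and Wick's rule gives, for $A=A^*$,
\begin{equation}\label{eq:var}
\Tr[\gamma^{(2)}A\otimes A]-\Tr[\gamma^{(1)}A]^2=2\langle z,AGAz\rangle\pm\Tr[(GA)^2]=\mathcal O\big(\|G\|\,\|A\|^2\Tr\gamma^{(1)}\big).
\end{equation}

\section{Classical phase-space and multiscale configurations}\label{se:class}

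\subsection{Quantizations and multiscale triples}

All symbols are real. Let $S^0$ be the class of smooth functions on $\X^p$ whose derivatives are $\mathcal O(\langle X\rangle^{-k})$, where $k$ is the number of derivatives taken along the fibres. We set $b^{Q,h}=b^W(\sqrt hx,\sqrt hD_x)$ in case (E). In case (M), $b^{Q,h}$ is the version of $b(x,hD_x)$ fixed in the Appendix. With the notation $b_\tau(X)=b(\tau^\iota X)$, we have
\[
(b_\tau)^{Q,\delta}=b^{Q,\tau\delta},\qquad\text{and}\qquad\int_\X b_\tau\,dX=\tau^{-d}\int_\X b\,dX\quad\text{for }p=1.
\]
The family $(b_\tau)_{\tau\leq1}$ is bounded in $S^0$ when $b\in S^0$.

We use the following standard facts \cite{DiSj,Zwo}. Uniformly on bounded subsets of $S^0$, the self-adjoint operators $b^{Q,\delta}$ are bounded and $b^{Q,\delta}c^{Q,\delta}=(bc)^{Q,\delta}+\mathcal O(\delta)$. As $\delta\to0$, $b^{Q,\delta}$ tends strongly to the multiplication by $b|_{B^p}$. For $b,c\in\Cc(\X^p)$, the trace norm of $b^{Q,\delta}$ is $\mathcal O(\delta^{-dp})$ and $(2\pi\delta)^{dp}\Tr[b^{Q,\delta}c^{Q,\delta}]\to\int bc\,dX$.

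Fix a smooth function $\chi$ of $|X|$ which is non-decreasing, vanishes for $|X|\leq1$ and equals $1$ for $|X|\geq2$. For $L>0$ put $\psi^L=1-\chi(\cdot/L)$. Let $\mathcal D_p$ be the set of smooth functions $a$ on $\X^p\setminus B^p$ which vanish for large $|X|$ and coincide for small $|X|$ with a function $a_0$ homogeneous of degree $0$. We identify $a_0$ with its restriction to $\Sigma_p$. The symbols $\chi a_\tau$, $\tau\leq1$, are bounded in $S^0$.

\begin{definition}
A bounded family of non-negative trace class operators $\gamma_h$ on $\Z^{\otimes p}$ has the \emph{triple} $(\nu,\nu_{(I)},\gamma_0)$ if, for all compact $K$, all $\varphi\in\Cc(\X^p)$ and all $a\in\mathcal D_p$,
\begin{gather*}
\Tr[\gamma_hK]\to\Tr[\gamma_0K],\qquad\Tr[\gamma_h\varphi^{Q,h}]\to\nu(\varphi),\\
\Tr\big[\gamma_h(\chi a_h)^{Q,1}\big]\to\int_{\X^p\setminus B^p}a\,d\nu+\int_{\Sigma_p}a_0\,d\nu_{(I)}+\Tr\big[\gamma_0(\chi a_0)^{Q,1}\big].
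\end{gather*}
\end{definition}

In case (E) this is the triple of \cite[Proposition 3.5]{ABN}. In case (M), \cite[Proposition 3.11]{ABN} tests with $(\chi a_{h/\delta})^{Q,\delta}$ and lets $h\to0$, then $\delta\to0$. The outcome is the same, because for fixed $\delta$ and small $h$,
\begin{equation}\label{eq:K}
(\chi a_h)^{Q,1}-(\chi a_{h/\delta})^{Q,\delta}=K_\delta:=\big((\chi-\chi_\delta)a_0\big)^{Q,1}.
\end{equation}
The operators $K_\delta$ are compact, uniformly bounded, and tend strongly to $(\chi a_0)^{Q,1}$ as $\delta\to0$.

The next lemma is a form of the anti-Wick quantization. It is proved in the Appendix.

\begin{lem}\label{le:Pi}
For small $\delta>0$ there is a positive operator valued measure $\Pi_\delta$ on $\X$, with a density with respect to $dX$, such that $\Pi_\delta(\X)=\Id$ and:
\begin{enumerate}
\item $\Tr\Pi_\delta(f)=(1+\mathcal O(\sqrt\delta))(2\pi\delta)^{-d}\int f\,dX$, uniformly in $f\geq0$;
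\item $\|\Pi_\delta^{\otimes p}(b)-b^{Q,\delta}\|=\mathcal O(\sqrt\delta)$, uniformly for $b$ in a bounded subset of $S^0$.
\end{enumerate}
\end{lem}

Let $0\leq f\in\Cc(\X\setminus B)$. We say that a family $G_\tau\geq0$ \emph{lives at scale $\tau$ with density $f$} if, as $\tau\to0$,
\[
\Tr G_\tau\to\int f\,dX\qquad\text{and}\qquad\Tr[G_\tau\varphi^{Q,\tau}]\to\int f\varphi\,dX\quad\text{for all }\varphi\in\Cc(\X).
\]
By Lemma~\ref{le:Pi} and the trace formula recalled above, $(2\pi\tau)^d\Pi_\tau(f)$ is such a family.

\begin{lem}\label{le:scales}
Let $G_\tau$ live at scale $\tau$ with density $f$. Let $b\in S^0$ coincide for large $|X|$ with a function $b_\infty$ homogeneous of degree $0$. As $\tau,\tau'\to0$,
\[
\Tr[G_\tau b^{Q,\tau'}]\to\int f\,(b\circ\pi)\,dX\ \text{ if }\ \frac{\tau'}\tau\to0,\qquad
\Tr[G_\tau b^{Q,\tau'}]\to\int f\,b_\infty\,dX\ \text{ if }\ \frac{\tau'}\tau\to\infty.
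\]
\end{lem}

\begin{proof}
Take $\varphi\in\Cc(\X\setminus B)$ equal to $1$ on the support of $f$. Then $\Tr[G_\tau(1-\varphi^{Q,\tau})^2]\to0$. By the Cauchy--Schwarz inequality we may replace $b^{Q,\tau'}$ with $b^{Q,\tau'}\varphi^{Q,\tau}$. The calculus with parameter $\max(\tau,\tau')$ shows that this product is $(b_{\tau'/\tau}\varphi)^{Q,\tau}+o(1)$. Finally $b_{\tau'/\tau}\varphi$ converges in $\Cc$, to $(b\circ\pi)\varphi$ in the first case and to $b_\infty\varphi$ in the second.
\end{proof}

\subsection{Configurations}

For $z\in\Z$, let $\varpi_z$ be the measure on $B$ equal to $\|z\|^2\delta_0$ in case (E) and to $|z|^2dv_g$ in case (M). Thus $\langle z,\varphi^{Q,\delta}z\rangle\to\varpi_z(\varphi)$ as $\delta\to0$. In the following definition one should think of the particles as sorted by increasing $|X|$, the variable $t$ being the mass which precedes a given particle.

\begin{definition}\label{de:conf}
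A \emph{configuration} $\theta$ consists of:
\begin{enumerate}
\item a number $n\geq0$, a vector $z\in\Z$ up to a phase, and a non-negative measure $\nu$ on $\X$, such that
\[
t_z:=\|z\|^2\ \leq\ t_B:=\nu(B)\ \leq\ \nu(\X)\ \leq\ n;
\]
\item at most countably many disjoint non-empty open intervals $J_i\subset(t_z,t_B)$, each with a \emph{profile}, that is, a measure $m_i\geq0$ on $\X\setminus B$ of mass $|J_i|$, defined up to a dilation;
\item a measurable family of probability measures $\sigma_t$ on $\Sigma$, the \emph{dust}, defined for almost every $t$ in $D=(t_z,t_B)\setminus\bigcup_iJ_i$.
\end{enumerate}
For $t\in[t_z,t_B]\setminus\bigcup_iJ_i$, these data define a measure of mass $t$ on $B$,
\[
\varpi^t=\varpi_z+\sum_{J_i\subset(t_z,t)}\pi_*m_i+\int_{D\cap(t_z,t)}\pi_*\sigma_s\,ds.
\]
We require $\varpi^{t_B}=\nu|_B$, which is automatic in case (E).
\end{definition}

With $s_i=\inf J_i$, the $p$-particle intermediate measure of $\theta$ is the measure on $\Sigma_p$ given by
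\begin{equation}\label{eq:I}
I_\theta^{(p)}=\sum_i[\,\cdot\,]_*\Big((\varpi^{s_i}+m_i)^{\otimes p}\big|_{\X^p\setminus B^p}\Big)
+\sum_{j=1}^p\int_D(\varpi^t)^{\otimes(j-1)}\otimes\sigma_t\otimes(\varpi^t)^{\otimes(p-j)}\,dt.
\end{equation}
Its mass is $t_B^p-t_z^p$. The formula expresses that only the particles at the largest scale present are seen on the sphere, while the others collapse onto $B$.

An \emph{observable} of order $p$ is a family $O=(O_h)$ of one of the following four types. Its value $\theta(O)$ is given in the right column.
\[
\begin{array}{ll}
\Id_\Z\quad(p=1)&n\\[3pt]
K=K^*\text{ compact on }\Z^{\otimes p}&\langle z^{\otimes p},Kz^{\otimes p}\rangle\\[3pt]
\varphi^{Q,h},\quad\varphi\in\Cc(\X^p)&\nu^{\otimes p}(\varphi)\\[3pt]
(\chi a_h)^{Q,1},\quad a\in\mathcal D_p\qquad&\displaystyle\int_{\X^p\setminus B^p}a\,d\nu^{\otimes p}+I_\theta^{(p)}(a_0)+\langle z^{\otimes p},(\chi a_0)^{Q,1}z^{\otimes p}\rangle
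\end{array}
\]
In all cases $|\theta(O)|\leq C_On^p$. The set of configurations is given the $\sigma$-algebra generated by the maps $\theta\mapsto\theta(O)$. A countable set $\mathscr O$ of observables suffices to generate it: take $\Id_\Z$ and dense sequences of $K$, of $\varphi$ and of $a_0$, with $a=(1-\chi)a_0$.

\begin{lem}
A configuration is determined by the values of the observables.
\end{lem}

\begin{proof}
These values determine $n$, $|z\rangle\langle z|$, $\nu$, and then every $I_\theta^{(p)}$. Restrict $I_\theta^{(j+l)}$ to the points whose first $j$ components lie outside $B$ and whose last $l$ lie in $B$, and forget the last $l$ components. For $j\geq2$ the result is $\sum_is_i^l\,[\,\cdot\,]_*m_i^{\otimes j}$. As $l$ varies, these moments determine the finite measure $\sum_i\delta_{s_i}\otimes[\,\cdot\,]_*m_i^{\otimes j}$ on $[0,t_B]\times\Sigma_j$.

We thus know each $J_i$. We also know the law of $(X_k/|X_1|)_{k\geq1}$, when the $X_k$ are independent with law $m_i/|J_i|$. The empirical measures of this sequence converge almost surely to a dilate of $m_i/|J_i|$, which determines the profile. For $j=1$ the only additional term is $\int_Dt^l\sigma_t\,dt$, which determines the dust.
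\end{proof}

For passing to the limit, another encoding is more convenient. Let $(n,z,\nu)$ be as in Definition~\ref{de:conf}. A \emph{ladder} over $(n,z,\nu)$ is a pair $(\sigma,q)$ with the following properties.
\begin{itemize}
\item The measure $\sigma$ on $(0,t_B)\times\Sigma$ has first marginal $dt$. The map $(t,\omega)\mapsto\pi(\omega)$ sends $\sigma$ to $\nu|_B$, and $\sigma|_{\{t<t_z\}}$ to $\varpi_z$.
\item The function $q(s,t)\in[0,1]$, defined for $0<s\leq t<t_B$, satisfies
\[
q(t,t)=1,\qquad q(s,t)\,q(t,u)=q(s,u),\qquad q(s,t)=0\ \text{ if }s<t_z<t.
\]
\end{itemize}
The number $q(s,t)$ stands for the ratio of the norms of two particles. For $u$ rational between $s$ and $t$, both factors in $q(s,t)=q(s,u)q(u,t)$ are monotone. Hence $q$ is a Borel function, continuous at every pair $s<t$ for which $s$ and $t$ avoid a certain countable set.

\begin{lem}\label{le:ladder}
Every ladder defines a configuration $\theta$ such that, with $t_*=\max_jt_j$,
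\begin{equation}\label{eq:ladder}
I_\theta^{(p)}(a_0)=\int_{\{t_*>t_z\}}a_0\big(q(t_1,t_*)\omega_1,\dots,q(t_p,t_*)\omega_p\big)\prod_{j=1}^pd\sigma(t_j,\omega_j).
\end{equation}
Every configuration is obtained in this way.
\end{lem}

\begin{proof}
Call $s\leq t$ in $(t_z,t_B)$ equivalent when $q(s,t)>0$. This is an equivalence relation whose classes are intervals. Let the $J_i$ be the non-empty interiors of the classes. On $J_i$ we have $q(s,t)=r_i(s)/r_i(t)$, with $r_i>0$ non-decreasing and unique up to a factor. Let $m_i$ be the image of $\sigma|_{J_i\times\Sigma}$ under $(t,\omega)\mapsto r_i(t)\omega$, and disintegrate $\sigma=dt\,\sigma_t$. Then $\varpi^t$ is the projection on $B$ of $\sigma|_{(0,t)\times\Sigma}$. In \eqref{eq:ladder}, the region $t_*\in J_i$ gives the $i$-th term of the first sum of \eqref{eq:I}. The region $t_*=t_j\in D$ gives the $j$-th term of the second sum.

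Conversely, start from a configuration. On $J_i$, let $r_i$ be the quantile function of $|X|$ under $m_i$, and let $\sigma_t$ be the conditional law of $[X]$ given $|X|=r_i(t)$. For $t<t_z$, let $\sigma_t$ be a fixed lift of $\varpi_z/t_z$ to $\Sigma$. Set $q(s,t)=r_i(s)/r_i(t)$ when $s,t\in J_i$, and $q(s,t)=0$ for all other pairs $s<t$.
\end{proof}

A configuration is \emph{simple} if it has no dust and at most one profile, and if this profile and $\nu|_{\X\setminus B}$ have densities $m$ and $f$ in $\Cc(\X\setminus B)$.

\begin{lem}\label{le:simple}
For every configuration $\theta$ there are simple configurations $\theta_k$, with the same $n$ and $z$, such that $\theta_k(O)\to\theta(O)$ for all observables. If $\nu\leq c\,dX$ with $c>0$, one can take $m_k=0$ and $\sup f_k<c$.
\end{lem}

\begin{proof}
Choose a ladder for $\theta$. Cut $(t_z,t_B)$, if it is not empty, into $k$ equal intervals with midpoints $u_1<\dots<u_k$. Let $r_k>0$ be constant on each of them, with
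\[
r_k(u_i)/r_k(u_{i+1})=\max\{q(u_i,u_{i+1}),1/k\}.
\]
For $i<j$, the numbers $r_k(u_i)/r_k(u_j)$ and $q(u_i,u_j)$ are either equal or both at most $1/k$. Hence $r_k(s)/r_k(t)\to q(s,t)$ for almost all $t_z<s<t$. Replace $q$ by this ratio on $(t_z,t_B)$, and by $0$ for the other pairs $s<t$. This gives configurations with the same $\nu$, one profile and no dust. They converge to $\theta$ by \eqref{eq:ladder}.

Next approximate the profile and $\nu|_{\X\setminus B}$, narrowly in $\X\setminus B$, by smooth compactly supported densities with the same masses. The values of the observables converge, since $\varphi$ is continuous, and $a$ and $a_0$ are bounded and continuous on each product of copies of $B$ and $\X\setminus B$ other than $B^p$. If $\nu\leq c\,dX$ then $t_B=0$, and it suffices to approximate the density of $\nu$ in $L^1$, without increasing its mass.
\end{proof}

\subsection{Limits of point measures}

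Let $\tau_h\to0$. Consider a sequence of measures $\mu_h=2\eps\sum_i\delta_{X_i}$ on $\X$, of mass $n_h\leq2R$, with $0<|X_1|<|X_2|<\cdots$. Put
\[
r_h(t)=|X_i|,\qquad\omega_h(t)=[X_i]\qquad\text{for }2\eps(i-1)\leq t<2\eps i,
\]
and extend $r_h$ by a constant to a positive non-decreasing function on $[0,\infty)$. Let $\sigma_h$ be the image of the Lebesgue measure of $(0,n_h)$ under $t\mapsto(t,\omega_h(t))$, and let $q_h(s,t)=r_h(s)/r_h(t)$. The \emph{record} of $\mu_h$ is
\[
\Big(n_h,\ \mu_h,\ (\tau_h^\iota)_*\mu_h,\ \sigma_h,\ \big(q_h(s,t)\big)_{0<s<t,\ s,t\in\mathbb Q}\Big).
\]
With the vague topology on measures, records belong to a fixed compact metrizable space.

\begin{lem}\label{le:class}
Assume that the records converge to $(n,\varpi_z,\nu,\sigma,\bar q)$ for some $z\in\Z$. Then $\sigma$ and $\bar q$ define a ladder over $(n,z,\nu)$, and hence a configuration $\theta$. For $a\in\mathcal D_p$,
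\begin{equation}\label{eq:class}
\mu_h^{\otimes p}(\chi a_{\tau_h})\to\int_{\X^p\setminus B^p}a\,d\nu^{\otimes p}+I_\theta^{(p)}(a_0).
\end{equation}
Suppose moreover that $(\lambda_h)_*\mu_h\to\varpi_z+m$ vaguely for some $\lambda_h>0$, where $m(B)=0$ and $m(\X)=t_B-t_z>0$. Then $m$ is the only profile of $\theta$, and there is no dust.
\end{lem}

\begin{proof}
Say that $F_h$ converges \emph{continuously} to $F$ at $y$ if $F_h(y_h)\to F(y)$ whenever $y_h\to y$. By the continuous mapping theorem \cite[Theorem 4.27]{Kal}, $\int F_h\,d\sigma_h^{\otimes p}\to\int F\,d\sigma^{\otimes p}$ if the $F_h$ are uniformly bounded and converge continuously $\sigma^{\otimes p}$-almost everywhere.

The first marginal of $\sigma$ is the Lebesgue measure of $(0,n)$. For real $s<t$, let $q(s,t)$ be the limit of $\bar q(s',t')$ for rational $s'\downarrow s$ and $t'\downarrow t$. It exists because $\bar q(s',t')=\bar q(s',u)\bar q(u,t')$ with monotone factors. The identity $q(s,t)q(t,u)=q(s,u)$ is inherited from $q_h$. By monotonicity, $q_h\to q$ continuously at the continuity points of $q$.

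Suppose that $(\lambda_h)_*\mu_h\to\mu'$ vaguely. Since $B$ is compact, the distributions of $\lambda_h|X|$ converge weakly on $[0,\infty]$, with an atom of mass $n-\mu'(\X)$ at infinity. Their quantile functions therefore converge continuously almost everywhere on $(0,n)$:
\begin{equation}\label{eq:quant}
\lambda_hr_h(t)\to\rho_{\mu'}(t):=\inf\{L\geq0:\ \mu'(|X|\leq L)>t\}\in[0,\infty].
\end{equation}
The limit is $0$ for $t<\mu'(B)$, is positive and finite for $\mu'(B)<t<\mu'(\X)$, and is infinite for $t>\mu'(\X)$. The continuous mapping theorem also shows that
\begin{equation}\label{eq:image}
\mu'\text{ is the image of }\sigma|_{\{t<\mu'(\X)\}}\text{ under }(t,\omega)\mapsto\rho_{\mu'}(t)\,\omega.
\end{equation}
For $\lambda_h=1$ and $\mu'=\varpi_z$, we obtain $r_h\to0$ on $(0,t_z)$ and $r_h\to\infty$ on $(t_z,n)$. We also find that $\sigma|_{\{t<t_z\}}$ projects on $\varpi_z$. For $\lambda_h=\tau_h^\iota$ and $\mu'=\nu$, we obtain $t_z\leq t_B$, and $\sigma|_{\{t<t_B\}}$ projects on $\nu|_B$. So the restriction of $(\sigma,q)$ to $(0,t_B)$ is a ladder.

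The left-hand side of \eqref{eq:class} is the integral against $\sigma_h^{\otimes p}$ of
\[
\chi\big((r_h(t_j)\omega_j)_j\big)\;a\big((\tau_h^\iota r_h(t_j)\omega_j)_j\big).
\]
This function converges continuously almost everywhere. Its limit is $0$ if $t_*<t_z$. It is $a_0((q(t_j,t_*)\omega_j)_j)$ if $t_z<t_*<t_B$. If $t_*>t_B$, it is $a((\rho_\nu(t_j)\omega_j)_j)$, read as $0$ when $\rho_\nu(t_*)=\infty$. Now \eqref{eq:class} follows from \eqref{eq:ladder} and \eqref{eq:image}.

For the last statement take $\mu'=\varpi_z+m$. By \eqref{eq:quant}, $q(s,t)=\rho_{\mu'}(s)/\rho_{\mu'}(t)>0$ for almost all $t_z<s<t<t_B$. There is thus a single class, and its profile is $m$ by \eqref{eq:image}.
\end{proof}

\section{Mean-field asymptotics with multiscale observables}\label{se:main}

\subsection{Statement of the results}

\begin{hyp}\label{hyp}
The rescaled particle number is tight:
\[
\lim_{R\to\infty}\limsup_{h\to0}\Tr\big[\varrho_h1_{(R,\infty)}(\N)\big]=0.
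\]
\end{hyp}

\begin{definition}
The states $\varrho_h$ \emph{converge} to the random configuration $\theta$ if
\begin{equation}\label{eq:conv}
\lim_{h\to0}\Tr\big[\varrho_h\,\Phi(\N)\,O_{1,h}^{Wick}\cdots O_{k,h}^{Wick}\big]=\E\big[\Phi(n)\,\theta(O_1)\cdots\theta(O_k)\big]
\end{equation}
for every continuous $\Phi$ with compact support, every $k\geq0$ and all observables $O_1,\dots,O_k$.

In the bosonic case every configuration is called \emph{admissible}. In the fermionic case, assume that $\eps(h)/h^d\to\kappa\in[0,\infty]$. A configuration is then \emph{admissible} if
\[
z=0\qquad\text{and, when }\kappa<\infty,\qquad\nu\leq\kappa\,\frac{dX}{(2\pi)^d}.
\]
\end{definition}

Taking $k=0$ in \eqref{eq:conv} shows that Hypothesis~\ref{hyp} is necessary for convergence.

\begin{thm}\label{th:main}
Consider bosons or fermions, in case (E) or (M).
\begin{enumerate}
\item Under Hypothesis~\ref{hyp}, every sequence $h\to0$ in $\mathcal E$ has a subsequence along which $\varrho_h$ converges to an almost surely admissible random configuration. The law of the limit along this subsequence is unique.
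\item Fix any function $\eps(h)\to0$, with $\eps(h)/h^d\to\kappa$ in the fermionic case. Every almost surely admissible random configuration is the limit of a family of states $(\varrho_h)_{h\in\mathcal E}$. Given countably many continuous functions $\Psi\geq0$ with $\E\Psi(n)<\infty$, the family can be chosen so that $\Tr[\varrho_h\Psi(\N)]\to\E\Psi(n)$ for each of them.
\end{enumerate}
\end{thm}

\begin{cor}\label{co:main}
Assume that $\varrho_h$ converges to $\theta$.
\begin{enumerate}
\item For observables $O_1,\dots,O_k$ and real numbers $c_1,\dots,c_k$,
\[
\Tr\big[\varrho_h\,e^{i\sum_jc_jO_{j,h}^{Wick}}\big]\to\E\,e^{i\sum_jc_j\theta(O_j)}.
\]
\item If $\N^p$ is uniformly integrable in the states $\varrho_h$ as $h\to0$, then $\Tr\gamma_h^{(p)}\to\E n^p$, and the triple of $\gamma_h^{(p)}$ is given by \eqref{eq:main}.
\item Assume that all the moments of $\N$ are bounded. The equality $\nu^{(p)}(\X^p)=\lim\Tr\gamma_h^{(p)}$ holds for one $p\geq1$ if and only if it holds for all, and this is equivalent to $\nu(\X)=n$ almost surely. Likewise, $\nu_{(I)}^{(p)}=0$ for one $p\geq1$ if and only if this holds for all, and this is equivalent to $\nu(B)=\|z\|^2$ almost surely.
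\end{enumerate}
\end{cor}

\begin{proof}
For the first point, insert a cut-off $\Phi(\N)$, expand the exponential using the bound in \eqref{eq:prod}, and remove the cut-off by tightness. For the second, take $k=1$ and let $\Phi\uparrow1$. This is allowed because $O_h^{Wick}$ is bounded by $C\N^p$ on each sector and $|\theta(O)|\leq Cn^p$. The third point follows from
\[
\lim\Tr\gamma_h^{(p)}-\nu^{(p)}(\X^p)=\E\big[n^p-\nu(\X)^p\big],\qquad\nu_{(I)}^{(p)}(\Sigma_p)=\E\big[t_B^p-t_z^p\big].\qedhere
\]
\end{proof}

\begin{cor}
Fix $\eps(h)$ as in Theorem~\ref{th:main}(2). A sequence $(\nu^{(p)},\nu_{(I)}^{(p)},\gamma_0^{(p)})_{p\geq1}$ is the sequence of triples of the reduced density matrices of some family of states if, and only if, it has the form \eqref{eq:main} with $\theta$ almost surely admissible and $\E n^p<\infty$ for all $p$.
\end{cor}

\begin{proof}
A bound on $\Tr\gamma_h^{(p+1)}$ makes $\N^p$ uniformly integrable, so Theorem~\ref{th:main}(1) and Corollary~\ref{co:main} give the necessity. For the sufficiency, apply Theorem~\ref{th:main}(2) with the functions $\Psi(n)=n^p$.
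\end{proof}

\begin{remark}
Under the exponential bound of \cite[Hypothesis 4.1]{ABN}, the limiting generating functions of \cite[Propositions 4.4 and 4.5]{ABN} are the Laplace transforms $\E\,e^{s\nu(a)}$ and $\E\,e^{s\langle z,Kz\rangle}$, by \eqref{eq:main}. Corollary~\ref{co:main}(3) shows that the properties called ``adapted'' and ``separating'' in that paper need only be checked for $p=1$.
\end{remark}

\subsection{Existence and uniqueness of the limit}

Each particle will be measured either in phase space or in a fixed basis. Let $(e_k)_{k\geq1}$ be an orthonormal basis of $\Z$. Let $E_m$ be the projection on the first $m$ vectors, and $\mathcal K$ the linear span of the $|e_k\rangle\langle e_l|$. The operators
\[
2^{-k-l-3}\,|e_k+i^se_l\rangle\langle e_k+i^se_l|,\qquad k<l,\quad0\leq s\leq3,
\]
add up to a diagonal operator with entries smaller than $1$. Completing them with positive multiples of the $|e_k\rangle\langle e_k|$, we get non-negative operators $(P_j)_{j\in\nz}$ which add up to $\Id$ and span $\mathcal K$.

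Given $\delta=\delta(h)$, set $\Omega=\X\sqcup\nz$ and
\[
T_h(F)=\Pi_\delta(F|_\X)+\sum_jF(j)P_j.
\]
Functions on a part of $\Omega^p$ are extended by zero. There is a linear map $K\mapsto c_K$, from the algebraic tensor power $\mathcal K^{\otimes p}$ to the finitely supported functions on $\nz^p$, such that $T_h^{\otimes p}(c_K)=K$. We choose it with $c_{K^*}=\overline{c_K}$ for $p=1$, and take its tensor powers for $p>1$.

\begin{prop}\label{pr:key}
Let $(\varrho_h)$ be a sequence of states carried by $\N\leq R$, such that $\gamma_h^{(1)}$ converges weak$^*$ to $\gamma_0^{(1)}$. Assume that $\delta=\delta(h)\to0$, that $\tau_h=h/\delta\to0$, and that
\begin{equation}\label{eq:slow}
\forall L\in\nz^*,\qquad\Tr\big[\gamma_h^{(1)}\Pi_{\delta(h)}(\psi^L)\big]\to\Tr\gamma_0^{(1)}.
\end{equation}
Along a subsequence, the empirical measures $\mu_h$ associated with $T_h$ can be realized on one probability space in such a way that Lemma~\ref{le:class} applies almost surely to $\mu_h|_\X$. The resulting configuration $\theta$ is almost surely admissible, and $\varrho_h$ converges to $\theta$.
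\end{prop}

\begin{proof}
Since $\Pi_\delta$ has a density, the sampled points of $\X$ almost surely have distinct non-zero norms. Extract a subsequence along which $\eps/h^d$ converges, and along which $\mu_h$ and the record of $\mu_h|_\X$ converge jointly in law. By Skorokhod's theorem \cite[Theorem 4.30]{Kal}, we may assume that they converge almost surely. Let $\mu_0$ be the vague limit of $\mu_h$ on $\Omega$, and let $n$ and $\nu$ be the limits of $n_h$ and $(\tau_h^\iota)_*(\mu_h|_\X)$.

\medskip\noindent\textbf{The quantum part.}
Apply \eqref{eq:pos} to $f=c_K$, where $0\leq K\in\mathcal K$ has entries in $\mathbb Q+i\mathbb Q$, and to $f=1_\X-c_{E_m}$. Almost surely, the linear form $K\mapsto\mu_0(c_K)$ on $\mathcal K$ is therefore positive, with $\mu_0(c_{E_m})\leq n$ for all $m$. Hence $\mu_0(c_K)=\Tr[\gamma K]$ for a random operator $\gamma\geq0$ with $\Tr\gamma\leq n$.

By \eqref{eq:mom}, $\gamma_h^{(p)}$ converges weak$^*$ to $\E\gamma^{\otimes p}$. If $U$ exchanges the two factors of $\Z^{\otimes2}$, the identity $\gamma_h^{(2)}U=\pm\gamma_h^{(2)}$ passes to the limit. Its trace gives
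\[
\E\Tr[\gamma^2]=\pm\,\E(\Tr\gamma)^2.
\]
Thus $\gamma=|z\rangle\langle z|$ almost surely, with $z=0$ for fermions.

\medskip\noindent\textbf{The identity $\mu_0|_\X=\varpi_z$.}
Let $0\leq\varphi\in\Cc(\X)$. The operators $A_h=\Pi_\delta(\varphi)\geq0$ converge strongly to $V=\varphi|_B$. Therefore
\[
A_h\geq A_h^{1/2}E_mA_h^{1/2},\qquad A_h^{1/2}E_mA_h^{1/2}\to V^{1/2}E_mV^{1/2}\quad\text{in norm}.
\]
For $K=K^*\in\mathcal K$, inequality \eqref{eq:pos} with $f=\varphi-c_K$ yields
\[
\E\big(\mu_0(\varphi)-\langle z,Kz\rangle\big)_-\leq R\,\|K-V^{1/2}E_mV^{1/2}\|.
\]
Let $K\to V^{1/2}E_mV^{1/2}$ and then $m\to\infty$. We get $\mu_0(\varphi)\geq\varpi_z(\varphi)$ almost surely, and countably many $\varphi$ give $\mu_0|_\X\geq\varpi_z$. On the other hand, \eqref{eq:mom} and \eqref{eq:slow} give $\E\mu_0(\psi^L)=\Tr\gamma_0^{(1)}=\E\|z\|^2$ for all $L$. The two measures have the same expected mass, so they are equal almost surely. Lemma~\ref{le:class} now provides $\theta$.

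\medskip\noindent\textbf{Approximation of the observables.}
Let $O$ be an observable of order $p$ and let $\eta>0$ be small. We construct real functions $F_h$ on $\Omega^p$, bounded uniformly in $h$, and operators $W_h\geq0$ on $\Z$, with the following properties. The constant $C$ does not depend on $\eta$.
\begin{description}
\item[a)] For small $h$, $\|T_h^{\otimes p}(F_h)\|\leq C$ and $\pm\big(O_h-T_h^{\otimes p}(F_h)\big)\leq\sum_{j=1}^pW_h^{(j)}$.
\item[b)] $\lim_{\eta\to0}\limsup_{h\to0}\Tr[\gamma_h^{(1)}W_h]=0$.
\item[c)] Almost surely, $\mu_h^{\otimes p}(F_h)$ has a limit which is bounded by $C$ and tends to $\theta(O)$ as $\eta\to0$.
\end{description}
In particular, c) shows that $\theta$ is measurable.

For $\Id_\Z$, take $F_h=1_\X$ and $W_h=0$. For $\varphi^{Q,h}=(\varphi_{\tau_h})^{Q,\delta}$, take $F_h=\varphi_{\tau_h}$ and $W_h=\eta$, using Lemma~\ref{le:Pi}. For a compact $K$, take $F_h=c_{K'}$ and $W_h=\eta$, where $K'\in\mathcal K^{\otimes p}$ is self-adjoint and $\|K-K'\|\leq\eta$.

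For the fourth type and small $h$, with $K_\eta$ as in \eqref{eq:K},
\[
(\chi a_h)^{Q,1}=K_\eta+\big((\chi-\chi_{\delta/\eta})a_0\big)^{Q,\eta}+(\chi a_{\tau_h})^{Q,\delta}.
\]
Take $F_h=c_{K'}+\chi a_{\tau_h}$, where $K'\in\mathcal K^{\otimes p}$ is self-adjoint and $\|K_\eta-K'\|\leq\eta$. Property c) follows from \eqref{eq:class} and the strong convergence of $K_\eta$. The middle symbol is supported in $1\leq|X|\leq2(\eta/\delta)^\iota$. It is therefore bounded in modulus by $\|a_0\|_\infty\sum_jw_h(X_j)$, where
\[
w_h=(\psi^{L_1})_{\delta/\eta}-\psi^{L_2}\geq0,\qquad L_1=2,\quad L_2=\frac1{2p}.
\]
All these symbols are bounded in $S^0$, uniformly in $h$ and $\eta$. By Lemma~\ref{le:Pi}, property a) holds with $W_h=\|a_0\|_\infty\Pi_\eta(w_h)+C\sqrt\eta$. Moreover $w_h^{Q,\eta}=(\psi^{L_1})^{Q,\delta}-(\psi^{L_2})^{Q,\eta}$, so that \eqref{eq:slow} gives
\[
\limsup_{h\to0}\Tr\big[\gamma_h^{(1)}\Pi_\eta(w_h)\big]\leq\Tr\big[\gamma_0^{(1)}\big(\Id-(\psi^{L_2})^{Q,\eta}\big)\big]+C\sqrt\eta.
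\]
The right-hand side tends to $0$ with $\eta$, which is b).

\medskip\noindent\textbf{Convergence.}
Let $O_1,\dots,O_k$ have total order $P$. In $\Tr[\gamma_h^{(P)}O_{1,h}\otimes\dots\otimes O_{k,h}]$, replace the factors one after the other by their approximations. If $\pm A\leq W$ and $A'$ is self-adjoint, then $\pm A\otimes A'\leq\|A'\|\,W\otimes\Id$. By a), each replacement thus costs at most a constant times
\[
\Tr\big[\gamma_h^{(P)}W_h^{(1)}\big]\leq R^{P-1}\Tr\big[\gamma_h^{(1)}W_h\big].
\]
Apply \eqref{eq:mom}, then let $h\to0$ and $\eta\to0$, using b) and c). With \eqref{eq:prod} we obtain \eqref{eq:conv} for $\Phi=1$. Since $\N=\Id_\Z^{Wick}$, it holds for polynomials $\Phi$. It then holds for every continuous $\Phi$, by uniform approximation on $[0,2R]$.

\medskip\noindent\textbf{The Pauli bound.}
For fermions and $A\geq0$ we have $\Tr[\gamma_h^{(p)}A^{\otimes p}]\leq(\eps\Tr A)^p$, because each eigenvector of $A$ is occupied at most once. Take $A=\Pi_\delta(\varphi_{\tau_h})$ with $0\leq\varphi\in\Cc(\X)$. Then $\Tr A=(1+o(1))(2\pi h)^{-d}\int\varphi\,dX$, and for $\kappa<\infty$,
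\[
\big(\E\,\nu(\varphi)^p\big)^{1/p}\leq\frac{\kappa}{(2\pi)^d}\int\varphi\,dX.
\]
Letting $p\to\infty$, for countably many $\varphi$, shows that $\theta$ is almost surely admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Assume first that the states are carried by $\N\leq R$, and extract a weak$^*$ limit $\gamma_0^{(1)}$. For fixed $\delta$, the operator $\Pi_\delta(\psi^L)$ is compact. It tends strongly to $\Id$ as $\delta\to0$. Hence \eqref{eq:slow} holds if $\delta(h)\geq\sqrt h$ tends to $0$ slowly enough, and Proposition~\ref{pr:key} applies.

In general, write the block diagonal part of $\varrho_h$ as $\sum_{l\geq0}w_{l,h}\varrho_{l,h}$, where the state $\varrho_{l,h}$ is carried by $l\leq\N<l+1$. After a diagonal extraction, $w_{l,h}\to w_l$, and $\varrho_{l,h}$ converges to some $\theta_l$ whenever $w_l>0$. Hypothesis~\ref{hyp} gives $\sum_lw_l=1$. Only finitely many $l$ contribute to \eqref{eq:conv}. Thus $\varrho_h$ converges to the mixture of the $\theta_l$ with weights $w_l$.

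Finally, let $\mathbb P$ be the law of a limit and let $\Phi\geq0$ have compact support. The variables $\theta(O)$ are bounded on the support of $\Phi(n)$, and \eqref{eq:conv} prescribes their joint moments under $\Phi(n)\,d\mathbb P$. These moments determine that measure. Letting $\Phi\uparrow1$ determines $\mathbb P$.
\end{proof}

\subsection{Realization of the admissible configurations}

\begin{lem}\label{le:qf}
Let $z_h\to z$ in $\Z$ and $\Tr G_h\to g$. Assume that $\delta=\delta(h)$, $h/\delta$ and $\delta^{-d}\|G_h\|$ tend to $0$. Set $n=\|z\|^2+g$, and let $\varrho_h$ be the state $\varrho_{z_h,G_h}$ conditioned on $\N\leq n+1$. Then $\varrho_h-\varrho_{z_h,G_h}\to0$ in trace norm, and Proposition~\ref{pr:key} applies to $\varrho_h$. For uniformly bounded real functions $F_h$ on $\Omega$,
\begin{equation}\label{eq:lln}
\mu_h(F_h)-\Tr\big[(|z\rangle\langle z|+G_h)\,T_h(F_h)\big]\to0\quad\text{in probability}.
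\end{equation}
In particular, every limit configuration has mass $n$ and condensate $z$.
\end{lem}

\begin{proof}
Formula \eqref{eq:var} with $A=\Id$ shows that $\N\to n$ in quadratic mean. The conditioning therefore changes the state, $\gamma^{(1)}$ and $\gamma^{(2)}$ by $o(1)$ in trace norm. Since $\|G_h\|\to0$, we have $\gamma_0^{(1)}=|z\rangle\langle z|$. Condition \eqref{eq:slow} follows from $\Tr[G_h\Pi_\delta(\psi^L)]=\mathcal O(\delta^{-d}\|G_h\|)$. By \eqref{eq:mom} and \eqref{eq:var}, the mean and the variance of the left-hand side of \eqref{eq:lln} tend to $0$. For the last assertion take $F_h=1_\X$ and $F_h=c_K$.
\end{proof}

When \eqref{eq:lln} is used for countably many families $F_h$, we pass to a subsequence along which the convergence is almost sure.

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
\textbf{Simple configurations.}
Let $\theta$ be simple and admissible, with densities $m$ and $f$. For fermions with $0<\kappa<\infty$, assume also that $\sup f<\kappa(2\pi)^{-d}$. Choose $0\leq f''\in\Cc(\X\setminus B)$ with integral $n-\nu(\X)$. Set $h''=h\eps$. Set $h'=(h\eps^{1/d})^{1/2}$ for fermions with $\kappa=\infty$, and $h'=\sqrt h$ otherwise. Then $h''\ll h\ll h'\ll1$. Define
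\[
G_h=(2\pi h')^d\,\Pi_{h'}(m)+(2\pi h)^d\,\Pi_h(f)+(2\pi h'')^d\,\Pi_{h''}(f'').
\]
In the fermionic case $G_h\leq\eps$ for small $h$. Indeed, the last term is always $o(\eps)$. The first two are $o(\eps)$ if $\kappa=\infty$, and vanish if $\kappa=0$. If $0<\kappa<\infty$, then $m=0$ and we use the strict bound on $f$.

Since $\|G_h\|=\mathcal O(h'^d)$, Lemma~\ref{le:qf} applies with $z_h=z$ and $\delta=\sqrt{h'}$. Use \eqref{eq:lln} with $F_h=\varphi_{h/\delta}$ and $F_h=\varphi_{h'/\delta}$, where $\varphi\in\Cc(\X)$. Then $T_h(F_h)$ is $\varphi^{Q,h}+o(1)$ and $\varphi^{Q,h'}+o(1)$ respectively. Lemma~\ref{le:scales} gives the vague limits
\[
\big((h/\delta)^\iota\big)_*(\mu_h|_\X)\to\varpi_z+\pi_*(m\,dX)+f\,dX=\nu,\qquad
\big((h'/\delta)^\iota\big)_*(\mu_h|_\X)\to\varpi_z+m\,dX.
\]
By the last part of Lemma~\ref{le:class}, every limit point of $\varrho_h$ is the deterministic configuration $\theta$. Hence the whole family converges to $\theta$.

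\medskip\noindent\textbf{General case.}
List as $(L_j)_{j\in\nz}$ the given functions $\Psi(n)$ and the functions $\Phi(n)\prod_i\theta(O_i)$, where $O_i\in\mathscr O$ and $\Phi$ runs over a sequence of cut-offs increasing to $1$. Let $L_{j,h}$ be the corresponding operators. Let $\mathcal R\subset\mathbb C^\nz$ be the set of sequences $(\lim_{h\to0}\Tr[\varrho_hL_{j,h}])_j$ attained by families of states, each member of which is carried by a bounded range of $\N$.

The set $\mathcal R$ is convex. It is closed in the product topology: given families $\varrho_h^k$ whose limits converge, take $\varrho_h^{k(h)}$ with $k(h)\to\infty$ slowly enough. By the first part and Lemma~\ref{le:simple}, $\mathcal R$ contains $(L_j(\theta))_j$ for every admissible $\theta$. If $\theta$ is random, the strong law of large numbers, applied to independent copies of $\theta$, shows that $\mathcal R$ contains $(\E L_j(\theta))_j$.

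A family attaining this sequence satisfies Hypothesis~\ref{hyp}. By Theorem~\ref{th:main}(1) and its uniqueness argument, all its limit points have the law of $\theta$.
\end{proof}

\begin{remark}
If $n>0$ is deterministic and $\eps N_h\to n$, the states can be chosen with exactly $N_h$ particles. It suffices to do so in the first part of the proof. Multiply all the masses of the simple configuration by $1+\eta$, which preserves the assumptions for small $\eta$, and realize the result. The state has at least $N_h$ particles with probability tending to $1$. Condition on this event and trace out the excess particles. This multiplies $\gamma_h^{(p)}$ by $(1+\eta)^{-p}$, up to $o(1)$ in trace norm, and so restores $\theta$.
\end{remark}

\section{Examples}\label{se:ex}

\subsection{A profile and a dust with the same one-particle triple}

Let $\ell$ be a probability measure on $\Sigma$, and take $n=1$, $z=0$, $\nu=\pi_*\ell$. These data can be completed either by the single profile $\ell$, seen as a measure on $\{|X|=1\}$, or by the dust $\sigma_t=\ell$. Both configurations are limits of bosonic states, and of fermionic states if $\kappa=\infty$. Both have the one-particle triple $(\pi_*\ell,\ell,0)$. However, $\nu_{(I)}^{(2)}$ is carried by $\{|X_1|=|X_2|\}$ in the first case and by $\{|X_1|\,|X_2|=0\}$ in the second. Thus, even for a deterministic limit, $\nu_{(I)}^{(p)}$ is not a function of the one-particle triple.

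\subsection{Quasi-free fermionic states}

Let $\varrho_{0,G_h}$ be a convergent family of fermionic states with $\Tr G_h$ bounded. All the moments of $\N$ are then bounded, and $\|G_h\|\leq\eps$. By \eqref{eq:var}, the measure $\nu$ is deterministic, so that $\nu^{(p)}=(\nu^{(1)})^{\otimes p}$. This applies to free Gibbs states. The additional factor $p!$ printed in Proposition 5.3 of the first arXiv version of \cite{ABN} should accordingly be omitted.

\subsection{Bose--Einstein condensation in the critical dimension}

Propositions 5.4 and 5.5 of \cite{ABN} describe the free Bose gas for $d\geq2$ in case (E) and for $d\geq3$ in case (M). There $\eps=h^d$ and $\nu_{(I)}^{(p)}=0$. We consider the same Hamiltonians in the critical dimension, where the fibres of $\X$ are planes.
\begin{description}
\item[(E), $d=1$.] Let $H_0=\alpha^{Q,h}$. The symbol $\alpha$ is real and elliptic in $S(\langle X\rangle^2,dX^2/\langle X\rangle^2)$, with a unique and non degenerate minimum $\alpha(0)=0$. Set $e(X)=\frac12\,\mathrm{Hess}\,\alpha(0)(X,X)$.
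\item[(M), $d=2$.] Let $M$ be connected, $H_0=-h^2\Delta_g$ and $e(X)=|X|^2$.
\end{description}
In both cases $H=H_0+V_h-\inf\mathrm{spec}(H_0+V_h)$, where $V_h=V_h^*$ and $\|V_h\|=o(h^d)$. The eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$ and a suitable normalized ground state $u_0^h$ satisfy
\begin{equation}\label{eq:spec}
\lambda_j\geq jh^d/C,\qquad u_0^h\to u_0\quad\text{in }\Z.
\end{equation}
In case (E) this is \cite[Lemma 5.7]{ABN}, and $u_0$ is the Gaussian ground state of $e^{Q,1}$. In case (M) it follows from Weyl's law and the min-max principle, and $u_0$ is constant.

Fix $\beta,\nu_C>0$. Let $\varrho_h$ be the Gibbs state proportional to $\Gamma_+(e^{-\beta H-\eps/\nu_C})$, where
\[
\eps=\frac{h^d}{\log(1/h)}.
\]
This logarithmic scale is well known for the one-dimensional harmonic trap \cite{KvD}. Write $dX=r\,dr\,d\omega$ in fibrewise polar coordinates. Define a number $\vartheta>0$ and a probability measure $\ell$ on $\Sigma$ by
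\[
\vartheta\,d\ell(\omega)=\frac{d}{2\beta(2\pi)^d}\,\frac{d\omega}{e(\omega)}.
\]
The measure $\varpi=\pi_*\ell=\varpi_{u_0}$ is $\delta_0$ in case (E), and the normalized volume in case (M).

\begin{prop}
Let $\zeta_0$ be a standard complex Gaussian variable. The states $\varrho_h$ converge to the configuration without profiles given by
\[
z=\sqrt{\nu_C}\,\zeta_0u_0,\qquad n=\|z\|^2+\vartheta,\qquad\nu=n\varpi,\qquad\sigma_t=\ell.
\]
With $M_p=\sum_{k=0}^p\frac{p!}{(p-k)!}\nu_C^k\vartheta^{p-k}$, the triple of $\gamma_h^{(p)}$ is
\begin{gather*}
\nu^{(p)}=M_p\,\varpi^{\otimes p},\qquad\gamma_0^{(p)}=p!\,\nu_C^p\,|u_0^{\otimes p}\rangle\langle u_0^{\otimes p}|,\\
\nu_{(I)}^{(p)}=\frac{M_p-p!\,\nu_C^p}{p}\sum_{j=1}^p\varpi^{\otimes(j-1)}\otimes\ell\otimes\varpi^{\otimes(p-j)}.
\end{gather*}
\end{prop}

\begin{proof}
The Gibbs state is $\varrho_{0,G}$ with $G=\eps(e^{\beta H+\eps/\nu_C}-1)^{-1}$. Write $G=g_h|u_0^h\rangle\langle u_0^h|+G_h$ with $G_hu_0^h=0$. Then $g_h\to\nu_C$, and $\|G_h\|=\mathcal O(1/\log(1/h))$ by \eqref{eq:spec}. Moreover $\varrho_h=\E\,\varrho_{z_h,G_h}$, with $z_h=\sqrt{g_h}\,\zeta_0u_0^h$. By dominated convergence in \eqref{eq:conv}, it suffices to find the limit of $\varrho_{z_h,G_h}$ for fixed $\zeta_0$.

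\medskip\noindent\textbf{Decomposition of $G_h$ into scales.}
Take $0\leq\phi\in\Cc((1,2))$ with integral $1$, so that $\int_0^\infty\phi(u/E)E^{-2}dE=1/u$. We claim that, in trace norm,
\begin{equation}\label{eq:dec}
G_h=\frac\eps\beta\int_{h^d}^1\phi(H/E)\,\frac{dE}{E^2}+o(1)
=\frac d\beta\int_0^1h^{dy}\,\phi\big(h^{-d(1-y)}H\big)\,dy+o(1).
\end{equation}
The second equality is the change of variable $E=h^{d(1-y)}$. For the first one we compare the eigenvalues of both sides, using \eqref{eq:spec}.
\begin{itemize}
\item There are $\mathcal O(1)$ indices with $0<\lambda_j<2h^d$. Each contributes $\mathcal O(\eps h^{-d})$.
\item For $2h^d\leq\lambda_j\leq1$, the integral term equals $\eps/(\beta\lambda_j)$. The difference is $\mathcal O(\eps+\eps^2\lambda_j^{-2})$.
\item For $\lambda_j>1$, both terms are $\mathcal O(\eps e^{-\beta\lambda_j})$.
\end{itemize}
The total error is $\mathcal O(\eps h^{-d})=o(1)$, as claimed.

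Fix $y\in(0,1)$, and put $\tau=h^y$ and $E=(h/\tau)^d$. Up to $o(1)$ in norm, $H/E$ equals $-\tau^2\Delta_g$ in case (M). In case (E) it equals $(\alpha^E)^{Q,\tau}$, with $\alpha^E=E^{-1}\alpha(\sqrt E\,\cdot)$. The symbols $1+\alpha^E$ are bounded and uniformly elliptic in $S(\langle X\rangle^2,dX^2)$, and $\alpha^E\to e$ locally in $\mathcal C^\infty$. The semiclassical functional calculus \cite{DiSj,Zwo} then shows that $(2\pi\tau)^d\phi(H/E)$ lives at scale $\tau$ with density $\phi\circ e$. The perturbation $o(1)$ is harmless, since it changes $\phi(H/E)$ by an operator of norm $o(1)$ and of rank $\mathcal O(\tau^{-d})$.

By \eqref{eq:spec}, the trace of the last integrand in \eqref{eq:dec} is bounded uniformly in $h$ and $y$. Also $\int(\phi\circ e)\,a_0\,dX=\frac12\int_\Sigma a_0\,d\omega/e(\omega)$ for $a_0\in\mathcal C^\infty(\Sigma)$. Set $\delta=(\log(1/h))^{-1/(2d)}$. For $0<s<1$, the ratio $\delta h^s/h^y$ tends to $0$ if $y<s$, and to infinity if $y>s$. Lemma~\ref{le:scales} and dominated convergence in $y$ give
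\[
\Tr G_h\to\vartheta,\qquad\Tr\big[G_h(\chi a_0)^{Q,\delta h^s}\big]\to\vartheta(1-s)\,\ell(a_0).
\]

\medskip\noindent\textbf{Identification of the ladder.}
Lemma~\ref{le:qf} applies with this $\delta$. It gives $z=\sqrt{\nu_C}\,\zeta_0u_0$, $n=t_z+\vartheta$, and
\begin{equation}\label{eq:dust}
\mu_h(\chi_{h^s}a_0)\to\vartheta(1-s)\,\ell(a_0),\qquad0<s<1.
\end{equation}
With $a_0=1$ and $s$ rational, we deduce that
\[
\frac{\log r_h(t)}{\log(1/h)}\to\iota\,\frac{t-t_z}{\vartheta},\qquad t_z<t<n.
\]
This limit is smaller than $\iota$, so $\tau_h^\iota r_h(t)\to0$ and $t_B=n$. It is strictly increasing in $t$, so $q$ vanishes off the diagonal on $(t_z,n)$ and there is no profile. Now \eqref{eq:dust} reads
\[
\int_{\{t>t_z+\vartheta s\}}a_0\,d\sigma=\vartheta(1-s)\,\ell(a_0).
\]
Hence $\sigma_t=\ell$, and $\nu=\varpi_z+\vartheta\pi_*\ell=n\varpi$.

Finally $\Tr\gamma_h^{(p)}\leq p!\,(\Tr G)^p$ is bounded for every $p$, so Corollary~\ref{co:main} applies. The triple follows from \eqref{eq:I} with $\varpi^t=t\varpi$, together with $\E t_z^p=p!\,\nu_C^p$ and $\E n^p=M_p$.
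\end{proof}

\appendix
\section{A positive quantization}

We fix the quantization in case (M) and prove Lemma~\ref{le:Pi}. Take a finite atlas $(U_k)$ and real functions $\phi_k,\tilde\phi_k\in\Cc(U_k)$, with $\sum_k\phi_k^2=1$, $0\leq\tilde\phi_k\leq1$, and $\tilde\phi_k=1$ near the support of $\phi_k$. Multiplication by the square root of the volume density identifies $L^2(U_k)$ isometrically with a subspace of $L^2(\rz^d)$. We set
\[
b^{Q,\delta}=\sum_k\phi_k\,(\tilde\phi_kb)^W(x,\delta D_x)\,\phi_k,
\]
and use the product atlas on $M^p$. Another of the usual conventions would change $b^{Q,\delta}$ by $\mathcal O(\delta)$, uniformly on bounded subsets of $S^0$. By \eqref{eq:K}, it would lead to the same triples.

\begin{proof}[Proof of Lemma~\ref{le:Pi}]
Let $g\in\Cc(\rz^d)$ be normalized in $L^2$. For $X=(y,\xi)$ put
\[
g_X^\delta(x)=\delta^{-d/4}e^{i\xi\cdot x/\delta}g\Big(\frac{x-y}{\sqrt\delta}\Big),\qquad
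\Pi_\delta(f)=\sum_k\int(\tilde\phi_kf)(X)\,|\phi_kg_X^\delta\rangle\langle\phi_kg_X^\delta|\,\frac{dX}{(2\pi\delta)^d}.
\]
For small $\delta$, we have $\tilde\phi_k(y)=1$ whenever $\phi_kg_X^\delta\neq0$. Plancherel's theorem then gives $\Pi_\delta(1)=\sum_k\phi_k^2=\Id$. The first point of the lemma follows from $\sum_k\|\phi_kg_X^\delta\|^2=1+\mathcal O(\sqrt\delta)$.

On $\rz^d$ we have
\[
\int b(X)\,|g_X^\delta\rangle\langle g_X^\delta|\,\frac{dX}{(2\pi\delta)^d}=(b*\mathcal W_\delta)^W(x,\delta D_x),\qquad\mathcal W_\delta=\delta^{-d}\mathcal W(\cdot/\sqrt\delta).
\]
Here $\mathcal W$ is the Wigner function of $g$, a Schwartz function with integral $1$. If $b$ has bounded derivatives, then $b*\mathcal W_\delta-b$ and all its derivatives are $\mathcal O(\sqrt\delta)$. The Calder\'on--Vaillancourt theorem gives the second point for $p=1$. The measure $\Pi_\delta^{\otimes p}$ is the same construction on $M^p$ with $g^{\otimes p}$, which settles all $p$.

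In case (E), use a single chart with $\phi_k=\tilde\phi_k=1$. Then conjugate by the unitary dilation which turns $b^W(x,\delta D_x)$ into $b^W(\sqrt\delta x,\sqrt\delta D_x)$.
\end{proof}

\end{document}
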